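\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{assume}[equation]{Assumption}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
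\newcommand{\U}{\mathscr{U}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\sP}{\mathscr{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\pH}{{}^p\mathscr{H}}

\begin{document}

\title{The Lefschetz trace formula for Artin stacks not of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Lefschetz trace formula, with coefficients in an arbitrary
perverse sheaf of finite length, for a class of Artin stacks which are only
locally of finite type. The class contains the components of the stack of
$G$--bundles on a curve, for every reductive group $G$. Both sides converge
absolutely once the finite field is larger than a bound which does not depend
on the sheaf. Without a finiteness condition on the coefficients the formula
is false over every finite field, even when both sides converge absolutely.
\end{abstract}

\maketitle

\section{Introduction}

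Let $\FF_q$ be a finite field with algebraic closure $k$, and let $\ell$ be a
prime not dividing $q$. We put $\Lambda=\overline{\mathbf Q}_\ell$ and fix an
isomorphism $\Lambda\simeq\CC$. For an Artin stack $\X$ locally of finite type
over $\FF_q$, let $\D_c(\X)$ be the category of locally bounded constructible
$\Lambda$--complexes. An object $K$ has a trace function $t_K$ on $\X(\FF_q)$,
and the geometric Frobenius $F$ acts on the cohomology with compact supports
$H^*_c(\X,K)$ of $\X_k$. We say that $K$ \emph{satisfies the trace formula} if
\begin{equation}\label{TF}
\Tr\bigl(F\mid H^*_c(\X,K)\bigr)=\sum_{x\in\X(\FF_q)/\simeq}\frac{t_K(x)}{\#\Aut(x)}
\end{equation}
and both sides converge absolutely. The left side is the series formed by all
the eigenvalues of $F$, those in degree $i$ carrying the sign $(-1)^i$.

If $\X$ is of finite type then every $K$ satisfies the trace formula. This is
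due to Behrend \cite{Be03} for smooth stacks and constant coefficients, and to
Sun \cite{Su1} in general. When they constructed the six operations, Laszlo and
Olsson \cite[\S1]{LO} named a trace formula beyond the finite type case as one
of the applications they had in view. The results in this direction that we
know of concern constant coefficients on moduli of bundles. Behrend \cite{Be91}
treated the stack $\Bun_G$ of $G$--bundles on a curve, and Gaitsgory and Lurie
\cite{GL} allow non-constant group schemes; see \cite{FYZ} for other operators
on the same cohomology. These arguments rest on knowing the cohomology of
$\Bun_G$, or of its Harder--Narasimhan strata. For a simple perverse sheaf
$j_{!*}L$ no such knowledge is available. It is determined by finite type data,
but it usually meets infinitely many strata, and its stalks there result from
longer and longer sequences of direct images and truncations.

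In this paper we prove \eqref{TF} for all such sheaves, on the following
stacks. Let $C$ be a smooth, projective, geometrically connected curve of genus
$g$ over $\FF_q$. Let $\Y$ be a stack of finite type over $C$, with a vector
bundle $\E$ whose frame bundle is quasi-affine over $C$. In other words $\Y$ is
the quotient of a quasi-affine $C$--scheme by a general linear group. Let
$\Sect(\Y)$ be the stack of sections of $\Y\to C$. The \emph{height} $\hgt(x)$
of a geometric point $x$ of $\Sect(\Y)$ is the largest absolute value of a
Harder--Narasimhan slope of $x^*\E$. An open and closed substack
$\X\subset\Sect(\Y)$ is called \emph{thin} if there are constants $c$ and
$\epsilon>0$ with
$$
\dim\{x\in\X:\hgt(x)\geq n\}\leq c-\epsilon n\qquad(n\geq0).
$$
A complex has \emph{finite length} if it is an iterated extension of finitely
many shifts of simple perverse sheaves.

\begin{theorem}\label{main}
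Let $\X$ be thin. There is an integer $r_0$, depending only on $\X$, such that
for $r\geq r_0$ the constant sheaf and all complexes of finite length on
$\X\otimes\FF_{q^r}$ satisfy the trace formula.
\end{theorem}

\begin{corollary}\label{mainG}
Let $G$ be a connected reductive group over $\FF_q$ and $\X$ a connected
component of $\Bun_G$. For all sufficiently large $r$, every perverse sheaf of
finite length on $\X\otimes\FF_{q^r}$ satisfies the trace formula.
\end{corollary}

Nothing is assumed about the ramification, the singular support or the origin
of the sheaf, or about the characteristic. In particular the trace function of
every simple perverse sheaf on $\X\otimes\FF_{q^r}$ is integrable. We also
obtain the meromorphic continuation of the $L$--series (\ref{Lseries}).

Theorem \ref{main} comes from a growth estimate, of which the following is the
simplest case. Thinness plays no part in it.

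\begin{theorem}\label{stalks}
There is a constant $\gamma$, depending only on $(\Y,\E)$, such that for every
$K$ of finite length on $\Sect(\Y)$ and every $k$--point $x$ one has
$$
\sum_i\dim\mathscr H^i(K)_x\leq c(K)\,\gamma^{\hgt(x)}.
$$
\end{theorem}

One might guess that convergence is the only difficulty, so that \eqref{TF}
holds whenever it makes sense. This is not so.

\begin{theorem}\label{counter}
Let $\X=\Bun_{\SL_2}$ on $\PP^1$, with $q$ arbitrary. There is a complex
$K\in\D_c(\X)$ with $H^*_c(\X,K)=0$ and $t_K\geq0$, for which the right side of
\eqref{TF} converges to $q^4/\bigl((q-1)^2(q^2-1)\bigr)$.
\end{theorem}

The main point in the proof of \ref{main} is that the intermediate extension is
never computed. A simple perverse sheaf is a quotient of a direct image from a
single affine chart. The points of height $n$ lie on charts with $O(n)$
coordinates and equations of bounded degree (Section \ref{sect}). In such a
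situation the Betti numbers of all subquotients of the direct image are at most
exponential in $n$, with a base independent of the sheaf (Section \ref{betti}).
Purity and thinness supply a factor $q^{-\epsilon n/2}$, which wins when $q$ is
large (Section \ref{trace}). Theorem \ref{counter} is proved in
Section \ref{cex}.

Passing from Euler characteristics to Betti numbers by hyperplane sections is
the method of Katz \cite{Ka01}. Controlling subquotients by a positive additive
invariant is an idea used, with characteristic cycles, in \cite{Sa} and
\cite{QST}. The explicit constants of \cite{QST} grow factorially with the
dimension, which is too fast for our purpose.

\begin{remark}
Theorem \ref{main} falls short of a complete answer, because it says nothing
about small fields. For the constant sheaf on $\Bun_G$, Behrend's theorem holds
for every $q$. We do not know whether one can take $r_0=1$ in \ref{mainG}. By
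our argument a subexponential bound in \ref{growth} would be enough.
\end{remark}

\subsection{Conventions}\label{conv}
Stacks are algebraic, locally of finite type, and have affine diagonal. We use
the six operations of \cite{LO} and the perverse $t$--structure of \cite{LO3}.
Functors are derived, $D$ is Verdier duality, and $\dim\emptyset=-\infty$.
Cohomology is always taken over $k$, and
$$
H^*_c(\X,K)=\varinjlim H^*_c(\U,K),
$$
where $\U$ runs over the open substacks of finite type. For a separated scheme
$T$ of finite type we write $B(T,K)$ for the total dimension of $H^*_c(T,K)$
and $\chi(T,K)$ for its Euler characteristic. If $F$ is a locally finite
automorphism of a graded vector space $H$, then $\|H\|\in[0,\infty]$ is the sum
of the absolute values of its eigenvalues, counted with multiplicity.

Weights are real numbers, measured by the isomorphism $\Lambda\simeq\CC$. A
simple perverse sheaf on a stack over $\FF_q$ is pure. This follows from
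Lafforgue's theorem \cite[VII.8]{La} and the weight filtration
\cite[5.3.5]{BBD}; see \cite{Su2}.

\section{Betti numbers}\label{betti}

In this section all schemes are separated and of finite type over $k$, and Tate
twists are ignored.

\subsection{Euler characteristics}
Fix an integer $d\geq2$. A \emph{scheme of size $N$} is a closed subscheme of
$\A^N$ defined by polynomials of degree at most $d$, in any number. A morphism
between such schemes is \emph{linear} if it is the restriction of an
affine-linear map. A fiber product of schemes of sizes $N$ and $N'$ along
linear morphisms has size $N+N'$. Given a morphism $T\to\A^m$ with $T$ affine,
one can present $T$ as a scheme of some size so that the morphism is linear: it
suffices to introduce a variable for each monomial up to a large degree.

We use the following bound of Wan and Zhang \cite[\S1.1]{WZ}. If $T$ has size
$N$, then
\begin{equation}\label{WZ}
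B(T,\Lambda)\leq3\kappa^N,\qquad\kappa=24d+12.
\end{equation}

\begin{lemma}\label{euler}
Let $L\in\D_c(\A^m)$. There is a constant $c(L)$ such that
$|\chi(T,b^*L)|\leq c(L)\kappa^N$ for every $N$, every $T$ of size $N$ and
every linear morphism $b:T\to\A^m$.
\end{lemma}

\begin{proof}
It is enough to find affine $\A^m$--schemes $T_1,\dots,T_s$ and complex numbers
$e_1,\dots,e_s$ such that
\begin{equation}\label{brauer}
\chi(T,b^*L)=\sum_ie_i\,\chi(T\times_{\A^m}T_i,\Lambda)
\end{equation}
for all $T\to\A^m$. Indeed $T\times_{\A^m}T_i$ has size $N+N_i$ with $N_i$
independent of $T$, and \eqref{WZ} applies.

We follow the argument of Deligne in \cite{Il}. By additivity we may assume
that $L$ is the extension by zero of a lisse sheaf on a connected, smooth,
affine subscheme $S\subset\A^m$. Choose a lattice in $L$. Its reduction has the
same Euler characteristics as $L$, and is trivialized by a Galois cover
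$S'\to S$, with group $\Gamma$ say. Put $T'=T\times_{\A^m}S'$, and let $\theta$
be the character of the virtual representation $H^*_c(T',\Lambda)$ of $\Gamma$.
Since $\Gamma$ acts freely, $R\Gamma_c(T',\mathbf Z_\ell)$ is a perfect complex
of $\mathbf Z_\ell[\Gamma]$--modules \cite[3.5]{DL}. Hence $\chi(T,b^*L)$ is
the scalar product of $\theta$ with the Brauer character of the reduction of
$L$. This is a linear form in $\theta$ which does not depend on $T$.

The values of $\theta$ are integers \cite[3.3]{DL}, so $\theta(\sigma)$ depends
only on the subgroup generated by $\sigma$. For a cyclic subgroup
$\Delta\subset\Gamma$ one has
$$
\sum_{\sigma\in\Delta}\theta(\sigma)
=\#\Delta\cdot\chi\bigl(T\times_{\A^m}(S'/\Delta),\Lambda\bigr).
$$
By induction on the order of $\sigma$, each $\theta(\sigma)$ is a fixed
rational combination of these Euler characteristics. This gives \eqref{brauer},
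the $T_i$ being the schemes $S'/\Delta$.
\end{proof}

\subsection{General hyperplane sections}
The next lemma is a form of Beilinson's basic lemma \cite[3.3]{Bei}. We recall
the proof.

\begin{lemma}\label{basic}
Let $P$ be a perverse sheaf on $\A^N\times Y$, with $N\geq1$, and write $f$ for
the projections to $Y$. For a general affine hyperplane $H\subset\A^N$ the
complex $P_H=P|_{H\times Y}[-1]$ is perverse, and there is a distinguished
triangle
$$
f_!P_H[-1]\to f_!P\to\Pi
$$
with $\Pi$ perverse.
\end{lemma}

\begin{proof}
The extension by zero $Q$ of $P$ to $\PP^N\times Y$ is perverse. Let $i$ be the
inclusion of $\overline H\times Y$ and $j$ that of its complement. The
universal hyperplane in $\PP^N\times\check\PP^N$ is smooth over $\PP^N$, so the
isomorphism $i^!Q\simeq i^*Q[-2]$ holds in the universal family. By generic
base change \cite[Th.~finitude, 1.9]{SGA} it holds for general $H$. The
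perverse amplitudes of $i^*$ and $i^!$ lie in $[-1,0]$ and $[0,1]$, and
therefore $i^*Q[-1]$ is perverse.

In the triangle $i_*i^!Q\to Q\to j_*j^*Q$ the first two terms vanish outside
$\A^N\times Y$, hence so does the perverse sheaf $j_*j^*Q$. Let $\Pi$ be its
direct image on $Y$. It is the direct image with compact supports of a perverse
sheaf on $\A^N\times Y$. It is also the ordinary direct image of a perverse
sheaf on $(\PP^N-\overline H)\times Y$. Both schemes are affine over $Y$, so
$\Pi$ is perverse by Artin's theorem \cite[4.1.1, 4.1.2]{BBD}.
\end{proof}

Let $\A^N=H_0\supset H_1\supset\dots\supset H_N\supset H_{N+1}=\emptyset$ be a
flag of affine subspaces, each general in the preceding one, and put
$P_j=P|_{H_j\times Y}[-j]$. Applying \ref{basic} repeatedly, we find that
$f_!P$ is an iterated extension of complexes $\Pi_j[-j]$ for $0\leq j\leq N$,
where $\Pi_j$ is perverse and
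\begin{equation}\label{class}
[\Pi_j]=[f_!P_j]+[f_!P_{j+1}]
\end{equation}
in the Grothendieck group of $\D_c(Y)$.

For $K\in\D_c(\A^M)$ let $\chi_j(K)$ be the value of $\chi(H,K)$ on a general
affine subspace $H$ of codimension $j$, with $\chi_{M+1}=0$. Define
$$
\nu(K)=\sum_{j=0}^M(-1)^j\bigl(\chi_j(K)-\chi_{j+1}(K)\bigr),\qquad
\nu^+(K)=\sum_i\nu(\pH^iK).
$$
The function $\nu$ is additive in triangles. Every dense open set of flags
contains a flag as above. Taking $Y$ to be a point in \eqref{class}, we get
\begin{equation}\label{positive}
B(\A^M,Q)\leq\sum_j\dim\Pi_j=\nu(Q)\qquad\text{for $Q$ perverse.}
\end{equation}
In particular $\nu\geq0$ on perverse sheaves. It follows that $\nu$ does not
increase on passing to a subquotient, and that $\nu^+$ is subadditive in
triangles.

\subsection{Subquotients of direct images}

\begin{proposition}\label{key}
There is a constant $\kappa_1$, depending only on $d$, with the following
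property. Let $L\in\D_c(\A^m)$. Let $W$ be a scheme of size $N$, and let
$$
\A^M\xleftarrow{\ a\ }W\xrightarrow{\ b\ }\A^m
$$
be linear morphisms such that $M\leq N$ and $b^*L$ is a shift of a perverse
sheaf. Then for every subquotient $Q$ of one of the $\pH^i(a_!b^*L)$, and every
affine subspace $\Sigma\subset\A^M$, one has
$$
B(\Sigma,Q)\leq c(L)\,\kappa_1^N,
$$
where $c(L)$ depends only on $L$ and $d$.
\end{proposition}

\begin{proof}
Restriction to $\Sigma$ is not $t$--exact, so we first replace it by functors
which are. Let $\Sigma$ be given by linear equations $z_1=\dots=z_s=0$ with
$s\leq M$. For $I\subset\{1,\dots,s\}$ let $j_I:U_I\to\A^M$ be the open set
where $z_i\neq0$ for all $i\in I$. For any subscheme $Z$ one has
$$
B(Z\cap\{z_i=0\},Q)\leq B(Z,Q)+B(Z\cap\{z_i\neq0\},Q).
$$
By induction and \eqref{positive},
$$
B(\Sigma,Q)\leq\sum_IB(U_I,Q)\leq\sum_I\nu(j_{I!}j_I^*Q).
$$

Fix $I$. Adjoining the inverses of the $z_i$ for $i\in I$ makes
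$W_I=a^{-1}(U_I)$ a scheme of size $2N$. Embed it in $\A^{2N}\times\A^M$ by the
graph of $a$, and let $P$ be the perverse sheaf on $\A^{2N}\times\A^M$ obtained
by shifting $b^*L|_{W_I}$. Since $j_I$ is affine, $j_{I!}j_I^*$ is $t$--exact.
So $j_{I!}j_I^*Q$ is a subquotient of a perverse cohomology sheaf of $f_!P$,
where $f$ is the projection to $\A^M$. With the notation of \eqref{class},
$$
\nu(j_{I!}j_I^*Q)\leq\nu^+(f_!P)\leq\sum_{j=0}^{2N}\nu(\Pi_j)
=\sum_{j=0}^{2N}\bigl(\nu(f_!P_j)+\nu(f_!P_{j+1})\bigr).
$$
The right side is a signed sum of at most $4(2N+1)(M+1)$ numbers
$\chi(W_I\cap(H\times H'),b^*L)$, where $H\subset\A^{2N}$ and $H'\subset\A^M$
are affine subspaces. Each of these intersections has size $2N$. By
\ref{euler},
$$
B(\Sigma,Q)\leq2^N\cdot4(2N+1)(N+1)\,c(L)\,\kappa^{2N},
$$
which is a bound of the required form.
\end{proof}

\section{The trace formula}\label{trace}

\subsection{Charts of linear size}
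Let $\Z$ be a stack over $\FF_q$, partitioned into a sequence of locally closed
substacks $\Z_\lambda$ of finite type such that the union of each initial
segment is open. We impose the following condition, which is checked for stacks
of sections in Section \ref{sect}.

\begin{assume}\label{charts}
There are an integer $d\geq2$, positive integers $n_\lambda$, and smooth
morphisms $v_\lambda:A_\lambda\to\Z$, each of constant relative dimension, such
that:
\begin{enumerate}
\item[(i)] $A_\lambda$ is a scheme of size $n_\lambda$. The scheme
$A_\lambda\times_\Z A_\mu$ can be presented with size $n_\lambda+n_\mu$ so that
the two projections are linear.
\item[(ii)] $\Z_\lambda=[V_\lambda/G_\lambda]$, where $V_\lambda$ is a
separated scheme and $G_\lambda$ is a smooth connected affine group of
dimension at most $n_\lambda$. The intersection $\Sigma_\lambda$ of $A_\lambda$
with some affine subspace is a torsor under a vector bundle on $V_\lambda$,
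compatibly with the morphisms to $\Z$.
\item[(iii)] $\sum_\lambda d^{-n_\lambda}<\infty$.
\end{enumerate}
\end{assume}

\begin{proposition}\label{growth}
There is a constant $\kappa_2$, depending only on $d$, such that for every
simple perverse sheaf $K$ on $\Z$ the numbers
$$
B(V_\lambda,K),\qquad B(V_\lambda,K\otimes DK),\qquad
\sum_i\dim\mathscr H^i(K)_x\quad(x\in\Z_\lambda(k))
$$
are at most $c(K)\kappa_2^{n_\lambda}$.
\end{proposition}

\begin{proof}
By (ii) the charts cover $\Z$. Fix $\mu$ with $v_\mu^*K\neq0$, let $e$ be the
relative dimension of $v_\mu$, and put $L=v_\mu^*K[e]$. This is a perverse
sheaf, and $v_\mu^!K=L(e)[e]$. The adjunction morphism
$$
v_{\mu!}L(e)[e]\to K
$$
is nonzero, and its source lies in perverse degrees $\leq0$ by
\cite[4.2.4]{BBD}. Since $K$ is simple, it is a quotient of
$\pH^e(v_{\mu!}L)(e)$.

Let $a$ and $b$ be the projections of $W=A_\lambda\times_\Z A_\mu$, and let
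$e'$ be the relative dimension of $v_\lambda$. Then $b^*L[e']$ is perverse. The
functor $v_\lambda^*[e']$ is $t$--exact, so by base change \cite{LO} the
perverse sheaf $Q=v_\lambda^*K[e']$ is, over $k$, a quotient of
$\pH^{e+e'}(a_!b^*L)$. We regard $L$ and $Q$ as sheaves on the ambient affine
spaces and apply \ref{key} with $N=n_\lambda+n_\mu$. As $L$ and $n_\mu$ do not
depend on $\lambda$, this bounds $B(\Sigma_\lambda,K)=B(V_\lambda,K)$. Taking
for $\Sigma$ a point, it bounds the stalks.

The simple perverse sheaf $DK$ has the same support as $K$. It gives in the
same way sheaves $L'$ on $A_\mu$ and $Q'$ on $A_\lambda$. By the K\"unneth
formula, $Q\boxtimes Q'$ is a quotient of a perverse cohomology sheaf of
$(a\times a)_!(b\times b)^*(L\boxtimes L')$. The diagonal copy of
$\Sigma_\lambda$ is cut out of $A_\lambda\times A_\lambda$ by linear equations.
So \ref{key}, applied to $W\times W$, bounds $B(V_\lambda,K\otimes DK)$.
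\end{proof}

\subsection{The contribution of one stratum}
Let $\X\subset\Z$ be open and closed, and put $\X_\lambda=\X\cap\Z_\lambda$. For
the rest of this section we suppose that
\begin{equation}\label{decay}
\dim\X_\lambda\leq c-\epsilon n_\lambda
\end{equation}
for some constants $c$ and $\epsilon>0$.

\begin{proposition}\label{stratum}
Let $K$ be a simple perverse sheaf on $\X$, or the constant sheaf. Then
$K|_{\X_\lambda}$ satisfies the trace formula, and the two numbers
\begin{equation}\label{two}
\|H^*_c(\X_\lambda,K)\|,\qquad
\sum_{x\in\X_\lambda(\FF_q)/\simeq}\frac{|t_K(x)|}{\#\Aut(x)}
\end{equation}
are at most $c'(\kappa_3q^{-\epsilon/2})^{n_\lambda}$. Here $\kappa_3$ depends
only on $d$, and $c'$ does not depend on $\lambda$.
\end{proposition}

\begin{proof}
Write $\X_\lambda=[V/G_\lambda]$ with $V$ open and closed in $V_\lambda$. We may
assume $V\neq\emptyset$. Put $h=\dim G_\lambda$ and $\delta=\dim\X_\lambda$, so
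that $\dim V=\delta+h$.

The algebra $H^*(BG_\lambda,\Lambda)$ is polynomial on at most $h$ generators
of weight at least $2$. Together with the formula for the order of
$G_\lambda(\FF_q)$, this gives
$$
\frac1{\#G_\lambda(\FF_q)}=\Tr\bigl(F\mid H^*_c(BG_\lambda,\Lambda)\bigr)
\leq\|H^*_c(BG_\lambda,\Lambda)\|\leq2^hq^{-h}.
$$
Since $G_\lambda$ is connected, the Leray spectral sequence of
$\X_\lambda\to BG_\lambda$ reads
$$
H^*_c(BG_\lambda,\Lambda)\otimes H^*_c(V,K)\implies H^*_c(\X_\lambda,K).
$$
By Lang's theorem $\X_\lambda(\FF_q)$ is the quotient groupoid of $V(\FF_q)$ by
$G_\lambda(\FF_q)$. The trace formula on $\X_\lambda$ now follows from
Grothendieck's formula on $V$. Moreover, as $h\leq n_\lambda$, it is enough to
bound
$$
\|H^*_c(V,K)\|\qquad\text{and}\qquad\sum_{y\in V(\FF_q)}|t_K(y)|
$$
by a constant times $\kappa_4^{n_\lambda}q^{h+\delta/2}$, with $\kappa_4$
depending only on $d$.

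By \eqref{WZ} applied to $\Sigma_\lambda$, and by Deligne's theorem
\cite[3.3]{De},
\begin{equation}\label{count}
\#V(\FF_q)\leq\|H^*_c(V,\Lambda)\|\leq3\kappa^{n_\lambda}q^{h+\delta}.
\end{equation}
Since $\delta$ is bounded above, this settles the constant sheaf.

Let $K$ be simple, of weight $w$. The morphism $V\to\X$ is a smooth morphism of
relative dimension $h$ followed by an immersion. Hence $K|_V[h]$ and $DK|_V[h]$
lie in perverse degrees $\leq0$, and $H^i_c(V,K)=0$ for
$i>h+\dim V=2h+\delta$. The weights of $H^i_c(V,K)$ are at most $w+i$, so
$$
\|H^*_c(V,K)\|\leq B(V_\lambda,K)\,q^{w/2+h+\delta/2}.
$$
The first bound follows from \ref{growth}.

For the second we use a theorem of Gabber \cite[1.8.1]{Ka05}: for a perverse
sheaf on a scheme which is pure of weight $0$, the trace function of the dual
is the complex conjugate of the trace function. Every point of $V(\FF_q)$ lifts
to $A_\lambda(\FF_q)$. Applying the theorem there, we get
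$t_{DK}=q^{-w}\,\overline{t_K}$ on $V(\FF_q)$, and so
$$
\sum_{y\in V(\FF_q)}|t_K(y)|^2=q^w\Tr\bigl(F\mid H^*_c(V,K\otimes DK)\bigr).
$$
Stratify $V$ so that $K$ and $DK$ are lisse on the strata. On a stratum of
dimension $j$ each of them lies in ordinary degrees $\leq h-j$, so their tensor
product lies in degrees $\leq2h-2j$. Therefore $H^i_c(V,K\otimes DK)=0$ for
$i>2h$. As $K\otimes DK$ has weights $\leq0$,
$$
\sum_{y\in V(\FF_q)}|t_K(y)|^2\leq B(V_\lambda,K\otimes DK)\,q^{w+h}.
$$
The second bound follows from this, \ref{growth}, \eqref{count} and the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{limit}
Let $K\in\D_c(\X)$, and assume that
$\sum_\lambda\|H^*_c(\X_\lambda,K)\|<\infty$. Then $\|H^*_c(\X,K)\|<\infty$ and
$$
\Tr\bigl(F\mid H^*_c(\X,K)\bigr)
=\sum_\lambda\Tr\bigl(F\mid H^*_c(\X_\lambda,K)\bigr).
$$
\end{lemma}

\begin{proof}
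Fix $\alpha\in\CC^\times$. Forming the generalized $\alpha$--eigenspace of $F$
is exact and commutes with filtered colimits. By the hypothesis,
$\bigoplus_\lambda H^*_c(\X_\lambda,K)_\alpha$ has finite dimension. The unions
of initial segments of strata are cofinal among the open substacks of finite
type. The long exact sequences therefore show that the dimension of
$H^*_c(\X,K)_\alpha$ is at most that of
$\bigoplus_\lambda H^*_c(\X_\lambda,K)_\alpha$, and that the two Euler
characteristics agree. Multiply the inequality by $|\alpha|$ and the equality
by $\alpha$, and sum over $\alpha$.
\end{proof}

\begin{theorem}\label{general}
Assume \ref{charts} and \eqref{decay}, and let $r\geq1$ be such that
$q^{r\epsilon/2}\geq d\kappa_3$. Then the constant sheaf and all complexes of
finite length on $\X\otimes\FF_{q^r}$ satisfy the trace formula.
\end{theorem}

\begin{proof}
The hypotheses hold over $\FF_{q^r}$ with the same $d$ and $\epsilon$, so we may
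take $r=1$. Consider the complexes which satisfy the trace formula on each
$\X_\lambda$, and for which both numbers \eqref{two} are summable over
$\lambda$. They form a triangulated subcategory of $\D_c(\X)$. By \ref{stratum}
and \ref{charts} (iii), it contains the constant sheaf and the simple perverse
sheaves. By \ref{limit}, its objects satisfy the trace formula.
\end{proof}

Let $r_0$ be the least $r$ allowed in \ref{general}.

\begin{corollary}\label{Lseries}
Let $K$ be constant or of finite length on $\X$. For $r\geq r_0$ let $N_r$ be
the right side of \eqref{TF} over $\FF_{q^r}$. Then
$$
\exp\Bigl(\sum_{r\geq r_0}N_r\frac{t^r}r\Bigr)
$$
extends to a meromorphic function on $\CC$. Its order at $t=\alpha^{-1}$ is
$-m_\alpha$, where $m_\alpha$ is the Euler characteristic of
$H^*_c(\X,K)_\alpha$.
\end{corollary}

\begin{proof}
Finite length is preserved by finite extensions of the ground field. By
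\ref{general} we have $\sum|m_\alpha||\alpha|^{r_0}<\infty$ and
$N_r=\sum m_\alpha\alpha^r$ for $r\geq r_0$. The function is therefore the
convergent Weierstrass product $\prod_\alpha E(\alpha t)^{-m_\alpha}$, where
$E(z)=(1-z)\exp\sum_{0<r<r_0}z^r/r$.
\end{proof}

\section{Stacks of sections}\label{sect}

We now verify \ref{charts} for $\Z=\Sect(\Y)$. In this section the word
``bounded'' and the symbol $O(\cdot)$ refer to constants depending only on
$(\Y,\E)$ and on the auxiliary choices made in \ref{reduction}.

\subsection{Reduction to the projective line}\label{reduction}
Choose a finite morphism $\pi:C\to\PP^1$, and let $\Y'$ be the Weil restriction
of $\Y$ along $\pi$. Then $\Sect(\Y)=\Sect(\Y')$. The direct image of $\E$ is a
vector bundle on $\Y'$, of rank $R$ say.

The resulting morphism $\Y'\to B\GL_R\times\PP^1$ is quasi-affine and of finite
type. Indeed, let $E$ be a vector bundle of rank $R$ on a $\PP^1$--scheme $T$.
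The $\pi_*\O_C$--module structures on $E$ form an affine $T$--scheme. Those
which make $E$ a vector bundle on $C\times_{\PP^1}T$ of the same rank as $\E$
form an open subscheme. Over this open subscheme, the liftings to $\Y$ form the
Weil restriction of a quasi-affine scheme along a finite flat morphism, and
this is quasi-affine \cite[7.6]{BLR}.

Thus $\Y'=[Y/\GL_R]$ with $Y$ quasi-affine and of finite type over $\PP^1$. The
direct image of $\O_Y$ on $\PP^1$ is a union of coherent $\GL_R$--stable
subsheaves, and a twist of each of them is generated by its global sections.
Hence there is an equivariant immersion of $Y$ into the total space of
$U\otimes\O(m_0)$, for some representation $U$ of $\GL_R$ and some $m_0$. Let
$\overline Y$ be the schematic closure. The same argument, applied to the ideal
of $\overline Y-Y$, gives a representation $U'$ and an equivariant
$\PP^1$--morphism of total spaces
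$$
\psi:U\otimes\O(m_0)\to U'\otimes\O(m_1)\qquad\text{with}\qquad
Y=\overline Y-\psi^{-1}(0).
$$

Write $U_E$ for the vector bundle associated with $U$ and a bundle $E$ of rank
$R$. An object of $\Z(T)$ is a pair $(E,s)$, where $E$ is a vector bundle of
rank $R$ on $\PP^1_T$, and $s$ is a section of $U_E(m_0)$ which takes values in
$\overline Y$ and for which $\psi(s)$ vanishes nowhere. In particular $\Z$ is
quasi-affine and of finite type over the stack $\Bun_R$ of vector bundles on
$\PP^1$.

For a sequence of integers $\lambda=(\lambda_1\geq\dots\geq\lambda_R)$ put
$$
E_\lambda=\bigoplus\O(\lambda_i),\qquad G_\lambda=\Aut(E_\lambda),\qquad
|\lambda|=1+\max|\lambda_i|.
$$
The group $G_\lambda$ is smooth, connected and affine, of dimension
$O(|\lambda|)$. Let $\Z_\lambda$ be the inverse image of the locally closed
substack $BG_\lambda\subset\Bun_R$. Then $\Z_\lambda=[V_\lambda/G_\lambda]$,
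where $V_\lambda$ is the fiber of $\Z$ over $E_\lambda$. The number $|\lambda|$
can only increase under specialization. We may therefore list the $\lambda$ by
increasing $|\lambda|$ so that the union of each initial segment is open.

Let $x$ be a point of $\Z_\lambda$, so that $\pi_*x^*\E\simeq E_\lambda$. If
$\lambda_1\geq m>0$, then $x^*\E\otimes\pi^*\O(-m)$ has a nonzero section, and
so $m\leq\hgt(x)$. If $\lambda_R\leq-m-2$ with $m\geq0$, then
$x^*\E\otimes\pi^*\O(m)$ has nonzero $H^1$, and so $m\leq\hgt(x)+2g-2$. Thus
\begin{equation}\label{height}
|\lambda|\leq\hgt(x)+2g+2.
\end{equation}

\subsection{Slices}
Let $t$ be the coordinate on $\PP^1$. Let $S_\lambda$ be the affine space with
coordinates $u_{ije}$, for $i<j$ and $\lambda_j<e<\lambda_i$. Let $M$ be the
lower triangular matrix with entries
$$
M_{ii}=t^{\lambda_i},\qquad M_{ji}=\sum_eu_{ije}t^e\quad(i<j).
$$
Gluing the trivial bundles on the two standard charts by $M$ gives a vector
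bundle $E$ on $\PP^1\times S_\lambda$, whose fiber at $u=0$ is $E_\lambda$.

\begin{lemma}\label{slice}
The morphism $S_\lambda\to\Bun_R$ is smooth of constant relative dimension.
\end{lemma}

\begin{proof}
The stack $\Bun_R$ is smooth of pure dimension. The Kodaira--Spencer map at the
origin is an isomorphism onto
$H^1(\PP^1,E_\lambda^\vee\otimes E_\lambda)$, so the morphism is smooth there.
Conjugating $M$ by $\mathrm{diag}(z,z^2,\dots,z^R)$ multiplies $u_{ije}$ by
$z^{j-i}$ and gives an isomorphic family. The smooth locus is thus an open
neighborhood of the origin which is stable under a contracting action of
$\mathbf G_m$. It is therefore all of $S_\lambda$.
\end{proof}

Let $\rho:\GL_R\to\GL(U'')$ be a fixed representation. Since $\det M$ is a
power of $t$, the entries of $\rho(M)^{\pm1}$ are Laurent polynomials in $t$
with exponents $O(|\lambda|)$. Their coefficients are polynomials of bounded
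degree in $u$. Over an affine $S_\lambda$--scheme, a section of $U''_E(m)$ is a
pair of vectors $s_0$, $s_\infty$, polynomial in $t$ and $t^{-1}$ respectively,
such that
\begin{equation}\label{glue}
s_0=t^m\rho(M)s_\infty.
\end{equation}
This equation forces both to have degree at most $m+O(|\lambda|)$. We draw two
conclusions.
\begin{enumerate}
\item[(a)] If $m=O(|\lambda|)$, the sections of $U''_E(m)$ are represented by
an affine $S_\lambda$--scheme with $O(|\lambda|)$ coordinates, namely the
coefficients of $s_0$ and $s_\infty$, and with equations of bounded degree.
\item[(b)] On a geometric fiber, every line subbundle of $U''_E$ has degree at
most $O(|\lambda|)$.
\end{enumerate}

\subsection{The charts}
The scheme $S_\lambda\times_{\Bun_R}\Z$ is in general only quasi-affine. We
replace it by an affine bundle, as in Jouanolou's device.

Put $\mathscr F=U'_E(m_1)$. On $\PP^1\times(S_\lambda\times_{\Bun_R}\Z)$ the
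section $\psi(s)$ defines a surjection $\mathscr F^\vee\to\O$, whose kernel
$\mathscr N$ is a vector bundle. On each geometric fiber the summands of
$\mathscr N$ have degree at most $O(|\lambda|)$ by (b), and the sum of their
degrees is $-\deg\mathscr F=O(|\lambda|)$. So there is an integer
$m_\lambda\geq0$, with $m_\lambda=O(|\lambda|)$, such that all these summands
have degree at least $-m_\lambda$. The direct image of $\mathscr N(m_\lambda)$
is then a vector bundle of constant rank, whose formation commutes with base
change, and the higher direct image is zero.

Let $A_\lambda$ classify the quadruples $(u,s,\tau,\tau')$, where $u$ is a point
of $S_\lambda$, $s$ is a section of $U_E(m_0)$ with values in $\overline Y$, and
$\tau,\tau'$ are sections of $\mathscr F^\vee(m_\lambda)$ such that
\begin{equation}\label{unit}
\langle\tau,\psi(s)\rangle=1,\qquad\langle\tau',\psi(s)\rangle=t^{m_\lambda}
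\end{equation}
as sections of $\O(m_\lambda)$. The two sections on the right have no common
zero, so $\psi(s)$ vanishes nowhere. Hence $A_\lambda$ is a torsor under a
vector bundle on $S_\lambda\times_{\Bun_R}\Z$. By \ref{slice} the morphism
$v_\lambda:A_\lambda\to\Z$ is smooth of constant relative dimension.

\begin{proposition}\label{verify}
The charts $A_\lambda$ satisfy \ref{charts}, with $n_\lambda=c_0|\lambda|$ for
a suitable integer $c_0$.
\end{proposition}

\begin{proof}
By (a), the data $(u,s,\tau,\tau')$ are described by $O(|\lambda|)$ coordinates
subject to equations of bounded degree. On each chart of $\PP^1$, the subscheme
$\overline Y$ and the morphism $\psi$ are given by fixed polynomials.
Substituting $s_0$ or $s_\infty$ and comparing coefficients of the powers of
$t$, we see that the condition on $s$ and the conditions \eqref{unit} are also
equations of bounded degree.

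A point of $A_\lambda\times_\Z A_\mu$ consists of a point of
$A_\lambda\times A_\mu$, giving objects $(E,s)$ and $(E',s')$, and of an
isomorphism $\phi:E\to E'$ carrying $s$ to $s'$. As in \eqref{glue}, both $\phi$
and $\phi^{-1}$ are given by pairs of polynomial matrices of degree
$O(|\lambda|+|\mu|)$. We take their coefficients as further coordinates. The
action of $\phi$ on $U_E$ is given by fixed polynomials in the entries of
$\phi$ and $\phi^{-1}$. So all the equations again have bounded degree, and the
two projections simply forget coordinates. This proves (i), for $d$ and $c_0$
large enough.

For (ii), take for $\Sigma_\lambda$ the locus $u=0$. Condition (iii) holds
because at most $(2n)^R$ sequences $\lambda$ have $|\lambda|=n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{stalks}]
If $\X$ is thin, then \eqref{decay} holds by \eqref{height}, with new constants
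$c$ and $\epsilon$. So \ref{main} follows from \ref{general}, and \ref{Lseries}
applies to $\X$. Theorem \ref{stalks} follows from \ref{growth} and
\eqref{height}.
\end{proof}

\subsection{Principal bundles}
Let $G$ be a connected reductive group over $\FF_q$, let $U$ be a
representation of $G$, and let $Y\subset U$ be a locally closed $G$--stable
subscheme. Put $\Y=[Y/G]\times C$, and let $\E$ come from an embedding
$G\subset\GL_n$. The frame bundle of $\E$ is quasi-affine over $C$, because
$\GL_n/G$ is affine. Fix a Borel subgroup $B\subset G_k$ and a maximal torus in
it. Let $2\rho$ be the sum of the roots of $B$, and let $\chi_1,\dots,\chi_m$
be the weights of $U$ with multiplicities.

\begin{proposition}\label{thinG}
Assume that
\begin{equation}\label{weil}
\sum_i\max\bigl(\langle\chi_i,\xi\rangle,0\bigr)<\langle2\rho,\xi\rangle
\end{equation}
for every nonzero dominant real coweight $\xi$ of the derived group of $G$.
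Then the inverse image $\X\subset\Sect(\Y)$ of any connected component of
$\Bun_G$ is thin.
\end{proposition}

\begin{proof}
This is an application of Harder's reduction theory. Let $E$ be a $G$--bundle
on $C$ over an algebraically closed field. It has a reduction to $B$ \cite{DS}.
The degree of a reduction is the coweight $\xi$ such that the line bundle
attached to a character $\chi$ has degree $\langle\chi,\xi\rangle$. The number
$\langle2\rho,\xi\rangle$ is the degree of a subbundle of the adjoint bundle,
so we can choose a reduction for which it is maximal.

Let $\alpha$ be a simple root and $P_\alpha$ the corresponding minimal
parabolic subgroup. The $B$--reductions inducing the same $P_\alpha$--reduction
as ours are the sections of a ruled surface over $C$. Their degrees differ by
multiples of $\alpha^\vee$, and a section of degree $\xi$ has self-intersection
$-\langle\alpha,\xi\rangle$. Ours therefore has minimal self-intersection. By
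Riemann--Roch this minimum is bounded above in terms of $g$. So all the
$\langle\alpha,\xi\rangle$ are bounded below. If $E$ lies in the given
component, the central part of $\xi$ takes only finitely many values. Hence
$\xi$ is at bounded distance from the dominant cone of the derived group.

Fix a norm $|\cdot|$ on real coweights. By \eqref{weil} and homogeneity there
are $c$ and $\epsilon>0$ such that, for all these $\xi$,
$$
\sum_i\max\bigl(\langle\chi_i,\xi\rangle,0\bigr)-\langle2\rho,\xi\rangle
\leq c-\epsilon|\xi|.
$$
The stack $\Bun_B^\xi$ of $B$--bundles of degree $\xi$ has dimension
$(g-1)\dim B-\langle2\rho,\xi\rangle$. For such a bundle $U_E$ is filtered by
line bundles of degrees $\langle\chi_i,\xi\rangle$, so
$$
\dim H^0(C,U_E)\leq m+\sum_i\max\bigl(\langle\chi_i,\xi\rangle,0\bigr).
$$
Consequently $\X_k\times_{\Bun_G}\Bun_B^\xi$ has dimension at most
$c'-\epsilon|\xi|$. The same holds for its image in $\X_k$, since
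$\Bun_B\to\Bun_G$ is representable. These images contain all the geometric
points of $\X$. On the image attached to $\xi$ the bundle $x^*\E$ is filtered
by line bundles of degree $O(|\xi|)$, so the height is $O(|\xi|)$. The locus of
height at least $n$ is thus covered by the images for which $|\xi|$ is at least
a fixed positive multiple of $n$, and $\X$ is thin.
\end{proof}

Taking $U=0$ we obtain Corollary \ref{mainG}.

\begin{example}
Condition \eqref{weil} holds for $G=\GL_n$ and $U$ a sum of fewer than $n$
copies of the standard representation. Indeed, if $\xi$ is dominant and
$\sum\xi_i=0$, then $\sum_{i<j}(\xi_i-\xi_j)\geq n\sum\max(\xi_i,0)$. So
\ref{main} applies to vector bundles of rank $n$ and fixed degree with fewer
than $n$ sections.

For the adjoint representation one has equality in \eqref{weil}, and the
conclusion of \ref{main} fails. With $G=\SL_2$, $C=\PP^1$ and $Y=U$, each
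bundle $\O(m)\oplus\O(-m)$ with $m\geq1$ contributes $q/(q-1)$ to the right
side of \eqref{TF} for the constant sheaf.
\end{example}

\section{A counterexample}\label{cex}

Let $\X=\Bun_{\SL_2}$ on $\PP^1$. Its points are the bundles
$E_m=\O(m)\oplus\O(-m)$ with $m\geq0$. For $m\geq1$ the automorphism group of
$E_m$ is $G_m=\mathbf G_a^{2m+1}\rtimes\GL_1$.

\subsection{Drinfeld's compactifications}
For $n\geq1$ let $\sP_n$ be the stack whose objects over $T$ consist of
$E\in\X(T)$, a line bundle $\mathscr L$ on $T$, and a morphism
$s:\O(n)\boxtimes\mathscr L\to E$ which is nonzero on every fiber. The
projection $p_n:\sP_n\to\X$ is proper and representable. Its fiber over $E_m$
is $\PP^{m-n}$ for $m\geq n$, and is empty otherwise.

At a geometric point, evaluation on $s$ is a generically surjective morphism
$\mathrm{ad}(E)\to E(-n)$. It is therefore surjective on $H^1$. So deformations
are unobstructed, and $\sP_n$ is smooth of dimension
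$$
\chi(E(-n))-\chi(\mathrm{ad}(E))-1=-2n-2.
$$
Composition with the morphism $\O(n)\to\O(n+1)$ vanishing at $\infty$ defines a
closed immersion $i_n:\sP_{n+1}\to\sP_n$ over $\X$.

\begin{lemma}\label{same}
The map $i_n^*:H^*(\sP_n,\Lambda)\to H^*(\sP_{n+1},\Lambda)$ is an isomorphism.
\end{lemma}

\begin{proof}
Consider the classes
$$
\alpha=c_1\bigl(\det R\Gamma(\PP^1,E(-1))\bigr),\qquad
\beta=c_2(E|_\infty),\qquad\eta=c_1(\mathscr L).
$$
They are preserved by $i_n^*$, so it suffices to show that
$H^*(\sP_n,\Lambda)$ is the polynomial ring on them.

The stratum $[\PP^{j}/G_{n+j}]$ of $\sP_n$ is smooth of codimension $j$, and
the group acts trivially on $\PP^j$. The cohomology of the stratum is
$\Lambda[u,y]/(y^{j+1})$, where $y$ is the hyperplane class and $u$ comes from
the character by which $G_{n+j}$ acts on $\O(n+j)$. It lies in even degrees, so
the Gysin sequences break into short exact sequences. Giving $z$ degree $2$,
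the Poincar\'e series of $\sP_n$ is
$$
\sum_{j\geq0}z^j\,\frac{1-z^{j+1}}{(1-z)^2}=\frac1{(1-z)^2(1-z^2)}.
$$
It remains to see that $\alpha,\beta,\eta$ are algebraically independent.

On the $j$--th stratum they restrict to $2(n+j)u$, $-u^2$ and $u-y$. Suppose
that $f(\alpha,\beta,\eta)=0$, and let $f_e$ be the $e$--th derivative of $f$
in the last variable. Expanding in $y$ gives $f_e(2(n+j)u,-u^2,u)=0$ for all
$j\geq e$. Hence $f_e(a,-u^2,u)=0$ identically in $a$ and $u$, for every $e$.
By Taylor's formula $f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
Let $\Omega_n=\Lambda(-2n-2)[-4n-4]$ be the dualizing complex of $\sP_n$, and
put $M_n=p_{n*}\Omega_n$. The adjunction morphism
$i_{n*}\Omega_{n+1}\to\Omega_n$ gives a morphism $M_{n+1}\to M_n$. Let $K_n$ be
its cone, and define
$$
K=\bigoplus_{n\geq1}K_n.
$$
The complexes $M_n$ and $K_n$ are supported on the points $E_m$ with $m\geq n$.
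So the sum is finite on each open substack of finite type, and
$K\in\D_c(\X)$.

In each degree, the cohomology of the finite type open substacks of $\sP_n$ is
eventually constant. By duality $H^{-i}_c(\X,M_n)$ is therefore the dual of
$H^i(\sP_n,\Lambda)$, and $M_{n+1}\to M_n$ induces the transpose of $i_n^*$. By
\ref{same} we get $H^*_c(\X,K_n)=0$ for every $n$, and hence $H^*_c(\X,K)=0$.

On the other hand $t_{K_n}=t_{M_n}-t_{M_{n+1}}$, so $t_K=t_{M_1}$. The value of
this function at $E_m$ is $q^4(q^m-1)/(q-1)$. Thus
$$
\sum_{x}\frac{t_K(x)}{\#\Aut(x)}
=\sum_{m\geq1}\frac{q^4(q^m-1)}{(q-1)^2q^{2m+1}}
=\frac{q^4}{(q-1)^2(q^2-1)}.
$$
This proves \ref{counter}.\qed

\end{document}
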